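\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\GT}{GT}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\Ins}{Ins}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}
\def\Fcal{\mathcal{F}}
\def\Tcal{\mathcal{T}}
\def\eps{\varepsilon}
\def\ov{\overline}
\def\NW{\mathsf{nw}}
\def\NE{\mathsf{ne}}
\def\SW{\mathsf{sw}}
\def\SE{\mathsf{se}}

\begin{document}

\title{Higher Grid-Tamari orders are sublattices\\ of the weak order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
McConville proved that the Grid-Tamari order on maximal families of non-kissing paths is a congruence-uniform lattice, and von Bell and Ceballos extended this to framed graphs. We strengthen these theorems in two ways. We allow up to $r(v)$ paths to kiss one another at a vertex $v$, where $r$ is arbitrary, and show that the maximal families still form a lattice under chute moves. We also show that this lattice embeds in the weak order on permutations, a property strictly stronger than congruence-uniformity. The same method embeds Rubey's lattice of reduced pipe dreams of any permutation in the weak order, so that lattice is congruence-uniform as well.
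\end{abstract}

\section{Introduction}

The Tamari lattice orders the triangulations of a polygon by flips. Two of its generalizations have so far been studied by unrelated methods.

The first replaces the polygon by a graph. Given a shape $\lambda$ in the square grid, the \emph{Grid-Tamari order} $\GT(\lambda)$ is an order on the facets of the non-kissing complex of $\lambda$ \cite{PPS,SSW}. McConville \cite[Theorem 1.1]{McC} proved that it is a congruence-uniform lattice, settling a conjecture of Santos, Stump, and Welker. The same conclusion is now known for the finite non-kissing lattices of gentle algebras \cite{PPP}, for finite lattices of torsion classes \cite{DIRRT}, and for the \emph{framing lattices} of von Bell and Ceballos \cite{vBC}, where the grid is replaced by any framed acyclic graph. In each non-kissing or framing lattice, compatibility is a condition on pairs of paths.

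The second generalization keeps the polygon and forbids only $k+1$ mutually crossing diagonals. This leads to $k$-triangulations, to fillings of moon polyominoes, and to the set $\PD(w)$ of reduced pipe dreams of a permutation $w$. Rubey \cite{Rub} ordered $\PD(w)$ by chute moves and conjectured that the result is a lattice. This was proved by Axelrod-Freed, Defant, Mularczyk, Nguyen, and Tung \cite{ADMNT}, who also obtained semidistributivity, and independently by Billey, McCausland, and Minnerath \cite{BMM}. The two generalizations overlap in the cross-Tamari lattices; see \cite{ABC}.

We make both generalizations at once. Let $G$ be a framed graph, and assign a positive integer $r(v)$ to each inner vertex $v$. The routes through $v$ form a rectangular array, with rows indexed by the ways to reach $v$ and columns by the ways to leave it. Two routes kiss at $v$ when one lies strictly northwest of the other. The \emph{higher non-kissing complex} $\Delta(G,r)$ consists of the sets of routes in which, for each $v$, no $r(v)+1$ routes mutually kiss at $v$. A \emph{chute move} takes place in a rectangle of one of the arrays:
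$$\begin{matrix}\bullet&\cdot&\bullet\\ \cdot&\cdot&\cdot\\ \bullet&\cdot&\cdot\end{matrix}\qquad\longrightarrow\qquad\begin{matrix}\cdot&\cdot&\bullet\\ \cdot&\cdot&\cdot\\ \bullet&\cdot&\bullet\end{matrix}$$
Let $\Ch(G,r)$ be the set of facets of $\Delta(G,r)$, ordered by sequences of chute moves. For $r\equiv1$ these posets are the framing lattices, among them every $\GT(\lambda)$. When $G$ comes from a shape, we call $\Ch(G,r)$ a \emph{higher Grid-Tamari order}. For a $2\times n$ rectangle and $r\equiv k$, its elements correspond to the $k$-triangulations of an $(n+2)$-gon.

Our main theorem is the following.

\begin{theorem}\label{thm_main}
For every framed graph $G$ and every $r$, the complex $\Delta(G,r)$ is pure, and $\Ch(G,r)$ is a lattice whose covering relations are the chute moves. This lattice is isomorphic to a sublattice of the weak order on a finite symmetric group. In particular, it is congruence-uniform.
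\end{theorem}

The proof also applies to pipe dreams.

\begin{theorem}\label{thm_pd}
For every permutation $w$, the chute move lattice $\PD(w)$ is isomorphic to a sublattice of the weak order on a finite symmetric group. In particular, it is congruence-uniform.
\end{theorem}

To our knowledge, the lattice property for general $r$ and the congruence-uniformity of $\PD(w)$ are new. The embedding has not been recorded even for $\GT(\lambda)$, although in that case it is a short step from known results. It is the strongest possible conclusion among properties inherited by sublattices, because every weak order embeds in some $\GT(\lambda)$. Purity was proved by Li \cite{Li}, also by means of chute moves, for the complexes of bipartite determinantal ideals. These come from graphs with two layers of inner vertices.

To prove the theorems, we build each facet by inserting one row at a time, and we record the choices made as paths in an auxiliary network. Compatible systems of such paths form a lattice, in which the facets form a sublattice. Several ingredients have precedents. Our systems of paths are modeled on the left-cornered cliques of Berggren and Chenevi\`ere \cite{BC}, who compare them componentwise in the case $r\equiv 1$. Restricting a network to one path is analogous to the edge cutting in \cite{vBC}. Row insertion is a version of inserting a pipe into a pipe dream, as in Bergeron and Billey \cite{BB}.

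Section \ref{sec_lattices} recalls the lattice theory that we need, and Section \ref{sec_complex} defines the complexes. Networks are studied in Section \ref{sec_networks} and insertion in Section \ref{sec_insertion}. The two theorems are proved in Sections \ref{sec_proof} and \ref{sec_pd}. In Section \ref{sec_sharp}, we show that the conclusion is optimal and that it fails for arbitrary sets of routes.

\section{Lattices}\label{sec_lattices}

A finite lattice is \emph{congruence-uniform}, or \emph{bounded}, if it can be obtained from the one-element lattice by doubling intervals. This property passes to sublattices \cite[Chapter II]{FJN}, and the weak order has it \cite{Cas}.

We identify a permutation of $\{0,\ldots,n\}$ with its set of inversions. The weak order then consists of the sets $T$ of pairs $(i,j)$, $0\leq i<j\leq n$, such that $T$ and its complement are transitive. It is ordered by inclusion, and the join is the transitive closure of the union. A finite product of weak orders is an interval in a larger weak order.

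For $\eps\in\{+,-\}^n$, let $A_\eps$ be the family of transitive sets $T$ such that, for $i<l<j$,
$$(i,j)\in T\quad\Longrightarrow\quad\begin{cases}(i,l)\in T&\text{if }\eps_l=-,\\ (l,j)\in T&\text{if }\eps_l=+.\end{cases}$$
Such sets have transitive complements, and $A_\eps$ is closed under intersections and under transitive closures of unions. So $A_\eps$ is a sublattice of the weak order. These are Reading's Cambrian lattices of type $A$ \cite{Rea}, in the form given by Santocanale and Wehrung \cite[Section 6]{SW1}.

\section{Higher non-kissing complexes}\label{sec_complex}

A \emph{framed graph} $G$ is a finite acyclic directed multigraph with a source $s$ and a sink $t$, in which every other vertex $v$ has nonempty, totally ordered sets $\In(v)$ and $\Out(v)$ of incoming and outgoing edges. The vertices other than $s,t$ are \emph{inner}. A \emph{route} is a directed path from $s$ to $t$, and a \emph{filling} is a set of routes. We write $F+\rho$ and $F-\rho$ for adding and removing a route.

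Let $v$ be inner. Two paths from $v$ to $t$ are compared at the first edge where they differ, and two paths from $s$ to $v$ at the last edge where they differ. The \emph{chart} $M_v$ is the array whose rows are the paths $P$ from $s$ to $v$, increasing downward, and whose columns are the paths $S$ from $v$ to $t$, increasing to the right. Its cell $(P,S)$ is the route $PS$. The cells that belong to a filling are its \emph{entries}. A \emph{chain} is a sequence of cells whose rows and columns both strictly increase, and its length is its number of cells. The faces of $\Delta(G,r)$ are the fillings that contain no chain of length $r(v)+1$ in any $M_v$.

A \emph{rectangle} $B$ in a chart is formed by at least two consecutive rows and at least two consecutive columns. We call its corners $\NW,\NE,\SW,\SE$. If $F\cap B=\{\NW,\NE,\SW\}$ and $J=F-\NW+\SE$, then $F\to J$ is a \emph{chute move}. The order on $\Ch(G,r)$ is generated by the chute moves between facets.

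A shape $\lambda$ gives a framed graph whose inner vertices are the interior vertices of $\lambda$. Edges point South and East, edges coming from the boundary start at $s$, and edges going to the boundary end at $t$. We put West before North in $\In(v)$, and South before East in $\Out(v)$. Two paths then kiss exactly when they form a chain in some chart. The northwest cell of this chain is the path that enters their common segment from the West and leaves it to the South.

\begin{lemma}
For $r\equiv1$, two facets are adjacent if and only if they differ by a chute move. Hence $\Ch(G,1)$ is a framing lattice, and it is $\GT(\lambda)$ when $G$ comes from $\lambda$.
\end{lemma}

\begin{proof}
Facets that differ by a chute move are adjacent. Conversely, let $F-\alpha=J-\beta$ with $\alpha\neq\beta$. Then $\alpha$ and $\beta$ form a chain in some chart, say as the corners $\NW$ and $\SE$ of a rectangle $B$. It is known that the two routes obtained by exchanging their tails lie in $F\cap J$ (\cite{vBC}; see \cite[Section 2]{BC}). These are $\NE$ and $\SW$. Every cell of $B$ other than the corners forms a chain with $\alpha$ or $\beta$, so it is not in $F\cap J$. Thus $F\to J$. This is the orientation used in \cite{McC}, and it is the one in \cite{vBC} after the orders on the sets $\Out(v)$ are reversed.
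\end{proof}

An inner vertex $u$ is a \emph{first vertex} if all edges into $u$ come from $s$. For a path $Q$ from $u$ to an inner vertex $v$, the rows $eQ$ with $e\in\In(u)$ are consecutive in $M_v$. They form a \emph{block}, which is a copy of the interval of columns of $M_u$ that begin with $Q$. Rows of $M_v$ outside the blocks avoid $u$. For an interval $I$ of columns of $M_u$, let $h_F(I)$ be the greatest length of a chain of $F$ in $M_u$ with columns in $I$.

\begin{lemma}\label{lem_profile}
Let $F$ and $F'$ be fillings of framed graphs that differ at most in the number of edges into a first vertex $u$, and suppose that they contain the same routes avoiding $u$. Assume that $h_F(I)\leq h_{F'}(I)$ whenever all columns in $I$ begin with the same edge. Then for $v\neq u$, the longest chain of $F$ in $M_v$ is no longer than that of $F'$. In particular, if $h_F\leq h_{F'}$ and $F'$ is a face, then $F$ is a face.
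\end{lemma}

\begin{proof}
The part of a chain of $F$ that lies in one block of $M_v$ is a chain in $M_u$. Replace it by an equally long chain of $F'$ in the same interval of columns, and do this for each block.
\end{proof}

\section{Lattice properties of networks}\label{sec_networks}

A \emph{network} $N$ is a finite acyclic directed multigraph with a \emph{terminal} node, a total order on the edges leaving each node, and a set of non-terminal nodes called \emph{gates}. Each edge that ends at a gate is marked \emph{low} or \emph{high}. A \emph{track} from a node $a$ is a directed path from $a$ to the terminal, and the tracks from $a$ are ordered lexicographically. If $b$ lies on a track $p$, we write $p[\cdot,b]$ and $p[b,\cdot]$ for the parts before and after $b$.

A \emph{state} $X$ selects a track $X_g$ from each gate $g$. A track $p$ is \emph{$X$-admissible} if
\begin{itemize}
\item $p[g,\cdot]\leq X_g$ whenever $p$ enters $g$ by a low edge, and
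\item $p[g,\cdot]\geq X_g$ whenever $p$ enters $g$ by a high edge.
\end{itemize}
Let $L(N)$ be the set of states $X$ for which every $X_g$ is $X$-admissible, ordered componentwise. In the networks we use, it is nonempty. Reversing all orders and exchanging low with high dualizes $L(N)$.

\subsection{Joins and meets}

For $X\leq Y$ in $L(N)$ and an $X$-admissible track $p$ from $a$, put
$$\lceil p\rceil_Y=\max\big(\{p\}\cup\{p[\cdot,g]\,Y_g:\ p\text{ enters }g\text{ by a high edge}\}\big).$$
This definition and the next lemma involve only the gates strictly downstream of $a$.

\begin{lemma}\label{lem_round}
The track $\lceil p\rceil_Y$ is $Y$-admissible. If $Y\leq Z$ in $L(N)$ and $q\geq p$ is $Z$-admissible, then $q\geq\lceil p\rceil_Y$.
\end{lemma}

\begin{proof}
We start with the second statement. Suppose that $p$ enters $g$ by a high edge. Either $q$ begins with $p[\cdot,g]$, and then $q[g,\cdot]\geq Z_g\geq Y_g$, or $q$ leaves $p$ by a larger edge before reaching $g$. In both cases $q\geq p[\cdot,g]Y_g$.

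Write $p^*=\lceil p\rceil_Y=p[\cdot,h]Y_h$, where we take $h$ to be the terminal and $Y_h$ trivial if $p^*=p$. The conditions at $h$ and at later gates hold because $Y\in L(N)$. Let $g$ be a gate that $p$ enters before $h$. If it enters by a high edge, then $p^*[g,\cdot]\geq Y_g$ by maximality. If it enters by a low edge, then $p[g,\cdot]\leq X_g\leq Y_g$, and the second statement gives $Y_g\geq\lceil p[g,\cdot]\rceil_Y\geq p^*[g,\cdot]$.
\end{proof}

So $\lceil p\rceil_Y$ is the least $Y$-admissible track that is at least $p$, and
\begin{equation}\label{eq_compose}
\lceil\lceil p\rceil_Y\rceil_Z=\lceil p\rceil_Z\qquad\text{for }X\leq Y\leq Z.
\end{equation}
Dually, for a $Y$-admissible track $q$ there is a greatest $X$-admissible track $\lfloor q\rfloor_X\leq q$.

\begin{proposition}\label{prop_join}
$L(N)$ is a lattice. The join $Z=X\vee Y$ is given recursively by $Z_g=\max(\lceil X_g\rceil_Z,\lceil Y_g\rceil_Z)$, and the meet is given dually.
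\end{proposition}

\begin{proof}
Define $Z_g$ by this formula, working backward from the terminal. By induction and Lemma \ref{lem_round}, each $Z_g$ is $Z$-admissible, is at least $X_g$ and $Y_g$, and is at most $W_g$ for every upper bound $W$ of $X$ and $Y$.
\end{proof}

\subsection{Embedding in the weak order}

For $\eps\in\{+,-\}^n$, the \emph{ribbon} $N_\eps$ has gates $0,\ldots,n$. Gate $n$ has a single edge, to the terminal. For $1\leq j\leq n$, gate $j-1$ has two edges: \emph{step $j$}, to gate $j$, and \emph{exit $j$}, to the terminal. If $\eps_j=+$, the exit is the larger edge and the step is low. If $\eps_j=-$, the exit is the smaller edge and the step is high.

\begin{lemma}\label{lem_ribbon}
$L(N_\eps)\cong A_\eps$.
\end{lemma}

\begin{proof}
For $T\in A_\eps$, put $T_i=\{j:(i,j)\in T\}$. Let $X(T)_i$ be the track from $i$ that, on reaching gate $j-1$, takes the larger edge exactly when $j\in T_i$. It is an increasing function of $T_i$. Suppose that it takes step $l$. If $\eps_l=-$, then $l\in T_i$, so $T_l\subseteq T_i$. If $\eps_l=+$, then $T_i\cap(l,n]\subseteq T_l$. Hence $X(T)\in L(N_\eps)$.

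Suppose that $X(T)\leq X(T')$ but $T\not\subseteq T'$. Choose $(i,j)\in T-T'$ with $j-i$ minimal, and let $i<l<j$. If $\eps_l=-$, then $(i,l)$ lies in $T$, hence in $T'$. If $\eps_l=+$, then $(l,j)$ lies in $T$, hence in $T'$; so $(i,l)$ is not in $T'$, hence not in $T$. Both tracks from $i$ therefore reach gate $j-1$, where they show that $X(T)_i>X(T')_i$. This contradiction proves that $T\mapsto X(T)$ is an order embedding.

For surjectivity, let $X\in L(N_\eps)$. We define sets $T(p)$ for the tracks $p$ from $i$ by downward induction on $i$, and put $T_i=T(X_i)$. The set $T(p)$ consists of the steps $j$ of $p$ with $\eps_j=-$, together with $\{h\}\cup T_h$ if $p$ takes an exit $h$ with $\eps_h=+$.

If $p<q$ are $X$-admissible tracks from $i$, then $T(p)\subseteq T(q)$. Indeed, let $j=i+1$. If both take step $j$, use induction. If $p$ takes exit $j$, then $T(p)=\emptyset$. If $q$ takes exit $j$, then $\eps_j=+$ and $p[j,\cdot]\leq X_j$, so $T(p)\subseteq T_j\subseteq T(q)$ by induction.

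We now check transitivity and the implications defining $A_\eps$ for $i<l<j$, again by downward induction on $i$. Suppose that $X_i$ takes step $l$. By the previous paragraph, either $\eps_l=-$ and $\{l\}\cup T_l\subseteq T_i$, or $\eps_l=+$, $l\notin T_i$ and $T_i\cap(l,n]\subseteq T_l$. The conditions follow. Otherwise $X_i$ takes an exit $h\leq l$. If $\eps_h=-$, then $l,j\notin T_i$. If $\eps_h=+$, then $T_i\cap(h,n]=T_h$, and the conditions are either immediate ($h=l$) or inherited from $h<l<j$. So the sets $T_i$ define an element $T\in A_\eps$, and $X(T)=X$.
\end{proof}

\begin{theorem}\label{thm_network}
$L(N)$ is isomorphic to a sublattice of a finite product of lattices $A_\eps$, and hence to a sublattice of a weak order.
\end{theorem}

\begin{proof}
Fix a track $R$ from a gate $g_0$. We form a word $\eps$ by reading the edges of $R$ in order. For each edge we write $-+$. If the edge ends at a gate, we add a third letter, which is $+$ for a low edge and $-$ for a high edge. Gate $0$ of $N_\eps$ represents $g_0$, and the gates numbered by the third letters represent the other gates on $R$. The remaining gates of $N_\eps$ are \emph{idle}.

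For a track $p$ from a gate $g$ on $R$, define a track $\ov p$ from the gate representing $g$. If $p=R[g,\cdot]$, then $\ov p$ takes no exit. Otherwise $p$ first leaves $R$ by taking a smaller or a larger edge in place of some edge of $R$, and $\ov p$ exits at the first or the second letter of that edge, respectively. The map $p\mapsto\ov p$ is weakly increasing. Moreover, $\ov p$ reaches the gate representing $h$ exactly when $p$ follows $R$ as far as $h$.

Given $X\in L(N)$, let $\ov X$ select $\ov{X_g}$ at the gate representing $g$. At an idle gate $i$, let it select the largest track if $\eps_i=+$ and the smallest if $\eps_i=-$. Idle gates then impose no conditions. The largest track from $i$ uses only high steps and the smallest uses only low steps, so both are admissible. The other tracks inherit admissibility from $X$. Thus $\ov X\in L(N_\eps)$.

Let $Z=X\vee Y$. We show that $\ov Z=\ov X\vee\ov Y$, working backward through the gates. At an idle gate, Proposition \ref{prop_join} returns the common value of $\ov X$ and $\ov Y$. For a gate $g$ on $R$, the track $Z_g$ is the maximum of the tracks $p$ and $p[\cdot,h]Z_h$, where $p\in\{X_g,Y_g\}$ enters $h$ by a high edge. The image of $p[\cdot,h]Z_h$ is $\ov p$ if $p$ leaves $R$ before $h$, and is $\ov p[\cdot,h]\ov{Z_h}$ otherwise. These are the tracks that occur in the formula for $\ov X\vee\ov Y$, apart from those contributed by idle gates, which are at most $\ov p$. So joins are preserved, and dually so are meets.

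Finally, if $X_g\neq Y_g$, then the homomorphism defined by $R=X_g$ separates $X$ from $Y$. Now apply Lemma \ref{lem_ribbon}.
\end{proof}

\section{Insertion}\label{sec_insertion}

Fix a first vertex $u$ of $G$ and a \emph{window} of $k\geq0$ consecutive rows of $M_u$. Number the rows by consecutive integers so that the window is $1,\ldots,k$; for $k=0$, the window is the position just after row $0$. Let $G^+$ have one more edge into $u$, so that $M_u$ acquires one more row at the bottom.

Let $x=(x_1<\cdots<x_k)$ be columns of $M_u$. Put $x_i=-\infty$ for $i\leq0$ and $x_i=+\infty$ for $i>k$. We define a partial map $\mu$ from routes of $G^+$ to routes of $G$. It fixes the routes that avoid $u$, and on $M_u$ it is given by
$$\mu(i,c)=\begin{cases}(i-1,c)&\text{if }c\leq x_{i-1},\\ \text{undefined}&\text{if }x_{i-1}<c<x_i,\\ (i,c)&\text{if }c\geq x_i.\end{cases}$$
The cells where $\mu$ is undefined are \emph{gaps}. Each \emph{pivot} $(i,x_i)$, $1\leq i\leq k$, has two preimages: its \emph{upper copy} $(i,x_i)$ and its \emph{lower copy} $(i+1,x_i)$. Every other route has one preimage. Considering one block at a time, we see the following.
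\begin{itemize}
\item[(C)] In each column of each chart, $\mu$ is a weakly increasing surjection from the non-gap cells onto the same column for $G$. The two copies of a pivot are vertically adjacent.
\end{itemize}

If a filling $F$ contains the pivots, we call $x$ a \emph{pivot chain} of $F$ and set $\Ins(F,x)=\mu^{-1}(F)$. This filling determines $(F,x)$, because $x_i$ is the column of its first entry in row $i$ to the right of $x_{i-1}$. When the row is clear, we use the same letter for an entry and its column.

\begin{lemma}\label{lem_merge}
If a filling $F^+$ of $G^+$ contains no gaps and contains all upper copies, then $h_{F^+}=h_{\mu(F^+)}$.
\end{lemma}

\begin{proof}
Two cells of a chain could be sent to the same row only if they were $(i,c)$ and $(i+1,c')$ with $c'\leq x_i\leq c$, which is impossible. So $\mu$ sends chains to chains with the same columns.

Conversely, let $(i_1,c_1),\ldots,(i_n,c_n)$ be a chain in $\mu(F^+)$. Let $q$ be the last index with $c_q\geq x_{i_q}$, or $q=0$ if there is none. The cells $(i_p,\max(c_p,x_{i_p}))$ for $p\leq q$, followed by the cells $(i_p+1,c_p)$ for $p>q$, form a chain of $F^+$ with columns in $[c_1,c_n]$.
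\end{proof}

We now state the structure that insertion preserves. For an edge $e$ leaving $s$, let $F_e$ be the set of routes in $F$ that begin with $e$, ordered lexicographically. A \emph{model} of a nonempty family $\Fcal$ of fillings consists of
\begin{itemize}
\item a network $N$ with distinct nodes $a_e$, one for each edge $e$ leaving $s$, which are not gates and have no incoming edges;
\item a bijection from $\Fcal$ to a sublattice $K$ of $L(N)$, by which we identify the two;
\item for all $F\in\Fcal$ and all $e$, an order isomorphism $\rho\mapsto[\rho]_F$ from $F_e$ to the set of $F$-admissible tracks from $a_e$.
\end{itemize}
We call $[\rho]_F$ the \emph{address} of $\rho$. Two conditions are required.
\begin{itemize}
\item[(M1)] The covering relations of $K$ are the chute moves between members of $\Fcal$.
\item[(M2)] For every rectangle that gives such a move $F\to J$, the routes in $F\cap J$ have the same addresses in $F$ and $J$, and
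$$\lceil[\NW]_F\rceil_J=[\NE]_J,\qquad\lfloor[\SE]_J\rfloor_F=[\SW]_F.$$
\end{itemize}
A track that lies between two tracks with the same first edge also begins with that edge. So each identity in (M2) persists when one edge is prefixed to both addresses, as long as they remain admissible.

\begin{proposition}\label{prop_insert}
Suppose that $\Fcal$ has a model and that
$$\Fcal^+=\{\Ins(F,x):\ F\in\Fcal,\ x\text{ a pivot chain of }F\}$$
is nonempty. Then $\Fcal^+$ has a model.
\end{proposition}

We construct the model here and verify it in the four claims below. Let $a_1,\ldots,a_k$ be the nodes of $N$ for the rows of the window. To form $N^+$, make them gates and add nodes $b_1,\ldots,b_{k+1}$ for rows $1,\ldots,k+1$ of $G^+$. The node $b_i$ has a low edge to $a_{i-1}$ if $i>1$, followed by a high edge to $a_i$ if $i\leq k$. All other edges leaving $s$ keep their nodes.

An element of $L(N^+)$ is an element $X\in L(N)$ together with an $X$-admissible track from each $a_i$. We assign to $\Ins(F,x)$ the state $(F,[x_1]_F,\ldots,[x_k]_F)$, abbreviated $(F,x)$. Let $K^+$ be the set of these states.

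The admissible tracks from $b_i$ are of two kinds: the low edge followed by $[(i-1,c)]_F$ with $c\leq x_{i-1}$, and the high edge followed by $[(i,c)]_F$ with $c\geq x_i$. They correspond in order to the entries in row $i$ of $\Ins(F,x)$, and we take them as the addresses of these entries. Every other route $\rho$ receives the address $[\mu(\rho)]_F$.

\begin{claim}\label{claim_sub}
$K^+$ is a sublattice of $L(N^+)$.
\end{claim}

\begin{proof}
For $F\leq J$ in $K$ and a pivot chain $x$ of $F$, let $x^J_i$ be the entry of $J$ with address $\lceil[x_i]_F\rceil_J$. We show that $x^J$ is a pivot chain. By (\ref{eq_compose}) and (M1), we may assume that $F\to J$ is a chute move, in a rectangle $B$. By (M2), the only possible change is that one pivot $x_i=\NW$ moves right to $\NE$. In the chart containing $B$, this pivot lies in a block. If the column of $x_{i+1}$ were at most that of $\NE$, then $x_{i+1}$ would lie in the same block, in the second row of $B$ and not in its first column. As $F$ has no entry there, $x^J$ is a pivot chain.

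By Proposition \ref{prop_join}, the join of $(F,x)$ and $(F',y)$ is $(J,z)$, where $J=F\vee F'$ and $z_i=\max(x_i^J,y_i^J)$. The componentwise maximum of two strictly increasing sequences is strictly increasing, so $(J,z)\in K^+$. The argument for meets is dual.
\end{proof}

\begin{claim}\label{claim_covers}
The covering relations of $K^+$ are of the following two types.
\begin{itemize}
\item[(a)] $(F,x)\lessdot(F,y)$, where $y$ is obtained by moving one pivot to the next entry of $F$ in its row.
\item[(b)] $(F,x)\lessdot(J,x)$, where $F\to J$ and all pivots lie in $F\cap J$.
\end{itemize}
\end{claim}

\begin{proof}
Both types are covers, by (M1) and (M2). Conversely, let $(F,x)\lessdot(J,y)$. If $F=J$, take the largest $i$ with $x_i<y_i$ and move $x_i$ to the next entry. This gives a pivot chain that is at most $y$, so the cover has type (a).

If $F<J$, choose a move $F\to F'$ with $F'\leq J$. Then $(F,x)<(F',x^{F'})\leq(J,y)$, so $F\to J$ and $y=x^J$. Dually, $[x_i]_F=\lfloor[y_i]_J\rfloor_F$ for all $i$. If $x_i$ were $\NW$, then $y_i$ would be $\NE$, whose address is fixed by rounding down. So no pivot is $\NW$, and the cover has type (b).
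\end{proof}

\begin{claim}\label{claim_lift}
Every covering relation of $K^+$ is a chute move.
\end{claim}

\begin{proof}
For type (a), use the rectangle of $M_u$ with rows $i,i+1$ and columns from $x_i$ to $y_i$.

For type (b), let $B$ be a rectangle for $F\to J$. A pivot in $B$ must be $\NE$ or $\SW$. So the top row of $B$ lifts under $\mu$ into a single row, if we choose the lower copy when $\NE$ is a pivot. The same holds for the bottom row, if we choose the upper copy when $\SW$ is a pivot. Let $B^+$ be the rectangle spanned by the two lifted rows. By (C), its non-gap cells map into $B$, and the copies that we did not choose lie outside it. Hence $B^+$ gives a chute move $\Ins(F,x)\to\Ins(J,x)$.
\end{proof}

\begin{claim}
Every chute move between members of $\Fcal^+$ is a covering relation of $K^+$ and satisfies (M2).
\end{claim}

\begin{proof}
Let $B$ be a rectangle for a move $\Ins(F,x)\to J^+$. The corner $\NE$ is not an upper copy, since the cell below it is not an entry. It follows that $\NW$ is not a lower copy, since the next entry to the right of a lower copy, if there is one, is an upper copy.

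Suppose that $\NW$ is the upper copy of $(i,x_i)$. Then $\SW$ is the lower copy, so $B$ occupies rows $i,i+1$ of $M_u$. Its last column is that of the next entry $y_i$ in row $i$ of $F$. We have $y_i<x_{i+1}$, because $B$ has no further entry in row $i+1$. This is a cover of type (a), and the common routes keep their addresses. The addresses of $\NW$ and $\NE$ consist of the high edge into $a_i$ followed by $[x_i]_F$ and $[y_i]_F$, respectively. A $J^+$-admissible track that uses this edge must continue with a track at least $[y_i]_F$. This gives the first identity in (M2), and the second is dual.

Now suppose that $\NW$ is not a copy of a pivot. Then $\SW$ is not a lower copy, for otherwise the upper copy would be $\NW$. So a lower copy in $B$ can only be $\NE$, and an upper copy can only be $\SW$. If a row of $B$ met two of the three ranges in the definition of $\mu$, it would contain a lower copy other than as its last cell, or an upper copy other than as its first cell. Therefore each row of $B$ either consists of gaps or is mapped into a single row.

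By (C), $\mu$ maps the non-gap cells of $B$ bijectively onto a rectangle, taking corners to corners. That rectangle gives a chute move $F\to J$ with $J^+=\Ins(J,x)$. Since $J^+$ determines $J$, we have $J\in\Fcal$, and the move is a cover of type (b). The addresses of $\NW$ and $\NE$ are those of their images, either both unchanged or both prefixed by the same edge. The same is true of $\SW$ and $\SE$. Hence (M2) is inherited from $\Fcal$.
\end{proof}

This completes the proof of Proposition \ref{prop_insert}.

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

Put $r(t)=1$, and write $f^+$ for the head of an edge $f$. A chain in $M_v$ splits, according to the first edges of its columns, into chains in the charts $M_{f^+}$ and single cells for the edges with $f^+=t$. Working backward from $t$, we can therefore lower $r$ without changing $\Delta(G,r)$ until
\begin{equation}\label{eq_normal}
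r(v)\leq\sum_{f\in\Out(v)}r(f^+)\qquad\text{for all inner }v.
\end{equation}
By Theorem \ref{thm_network} and (M1), Theorem \ref{thm_main} follows from the next statement.

\begin{theorem}\label{thm_induction}
Assume (\ref{eq_normal}). Then the following hold.
\begin{enumerate}
\item The facets of $\Delta(G,r)$ have a model.
\item All facets have the same size.
\item If $j\leq r(v)$ consecutive edges of $\In(v)$ come from $s$, then every facet has a chain of length $j$ in the corresponding rows of $M_v$.
\end{enumerate}
\end{theorem}

We use induction on the number of inner vertices, and then on the number of edges. If there are no inner vertices, the only facet is the set of all edges. A model is obtained by joining each $a_e$ directly to the terminal. Otherwise, choose a first vertex $u$. There are two cases, and both reductions preserve (\ref{eq_normal}).

\subsection{Deleting a vertex}

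Suppose that $|\In(u)|\leq r(u)$, so that the condition at $u$ is void. Form $G^-$ by deleting $u$ and replacing each $f\in\Out(u)$ by edges $(e,f)$ from $s$ to $f^+$, one for each $e\in\In(u)$. These edges take the place of $f$ in $\In(f^+)$, in the order of $\In(u)$. The graphs $G$ and $G^-$ have the same routes, the same charts apart from $M_u$, and the same facets. This gives (2).

\begin{claim}\label{claim_same}
Every rectangle of $M_u$ that gives a chute move between facets is a rectangle of another chart, with the same corners.
\end{claim}

\begin{proof}
Let $B$ be a rectangle of $M_u$ with $F\cap B=\{\NW,\NE,\SW\}$, where $F$ is a facet. If all its columns begin with the same edge $f$, then $B$ is a rectangle of $M_{f^+}$. Suppose not, and consider a chain of $F+\SE$ through $\SE$ whose columns all begin with the same edge. The cell preceding $\SE$, if any, lies to the right of the first column of $B$, so it lies above $B$. We may therefore replace $\SE$ by $\NE$. By Lemma \ref{lem_profile}, $F+\SE$ is a face, a contradiction.
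\end{proof}

Take a model for $G^-$. For each $e\in\In(u)$, add a node $a_e$ with edges to the nodes $a_{(e,f)}$, in the order of $\Out(u)$, and prefix these edges to the addresses. The lattice is unchanged, so by Claim \ref{claim_same} this is a model for $G$.

Statement (3) is inherited for $v\neq u$. For $v=u$, use (\ref{eq_normal}) to divide the $j$ rows into consecutive groups of sizes $j_f\leq r(f^+)$, in the order of $\Out(u)$. The group for $f$ contains a chain of length $j_f$ in the columns that begin with $f$. This follows from (3) for $G^-$, or is immediate if $f^+=t$. Together these chains form a chain of length $j$.

\subsection{Deleting a row}

Suppose that $|\In(u)|>k=r(u)$. To match Section \ref{sec_insertion}, call the given graph $G^+$, and let $G$ have one fewer edge into $u$. By induction, Theorem \ref{thm_induction} holds for $G$. Let $D$ be the size of its facets.

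\begin{claim}\label{claim_facets}
For any window of $k$ rows, the facets of $\Delta(G^+,r)$ are the fillings $\Ins(F,x)$, where $F$ is a facet of $\Delta(G,r)$ and $x$ is a pivot chain of $F$.
\end{claim}

\begin{proof}
We also use insertions with $j\leq k$ pivots, in rows $1,\ldots,j$. By Lemmas \ref{lem_profile} and \ref{lem_merge}, any such insertion $\Ins(F,x)$ is a face if and only if $F$ is.

Let $F^+$ be a facet. Starting from $x_0=-\infty$, let $x_i$ be its first entry in row $i$ to the right of $x_{i-1}$, for as long as there is one. This produces $x=(x_1,\ldots,x_j)$, and $j\leq k$ since there is no chain of length $k+1$. With these pivots, $F^+$ has no gaps and contains the upper copies. The same two lemmas show that $F=\mu(F^+)$ is a face. By maximality, $F^+=\Ins(F,x)$ and $F$ is a facet. In particular $|F^+|=D+j\leq D+k$, so every insertion of $k$ pivots into a facet is a facet.

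It remains to show that $j=k$. Suppose not, and among the counterexamples with this $j$, choose one with $x$ lexicographically least.

First assume that each $x_i$ is the first entry of $F$ in row $i$ to the right of $x_{i-1}$. By (3), $F$ has a pivot chain $z_1<\cdots<z_k$, and then $x_i\leq z_i$ for $i\leq j$. So the last entry of $F$ in row $j+1$ lies to the right of $x_j$. Taking it as a further pivot gives a face that properly contains $F^+$, a contradiction.

Hence, for some $i\leq j$, row $i$ of $F$ has an entry strictly between $x_{i-1}$ and $x_i$. Let $y_i$ be the last such entry, let $y$ be $x$ with $x_i$ replaced by $y_i$, and put $Y=\Ins(F,y)$. There is a chute move $Y\to F^+$ in the rectangle $B$ of $M_u$ with rows $i,i+1$ and columns from $y_i$ to $x_i$. By the choice of $x$, the face $Y$ is not a facet, so $Y+\gamma$ is a face for some $\gamma\notin Y$. Since $F$ is a facet, $\gamma$ is a gap for $y$. In particular, if $\gamma\in B$, then $\gamma$ lies in row $i+1$, to the right of $y_i$.

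Put $\gamma'=\NW$ if $\gamma\in B$, and $\gamma'=\gamma$ otherwise. Then $\gamma'\notin F^+$ and $F^++\gamma'-\SE\subseteq Y+\gamma$. Consider a chain of $F^++\gamma'$ in $M_u$ that uses $\SE$.
\begin{itemize}
\item If the cell preceding $\SE$ is $\NW$, replace $\SE$ by $\gamma$.
\item If it is another cell of row $i$, then it lies to the left of $B$. Replace $\SE$ by $\SW$.
\item In all other cases, replace $\SE$ by $\NE$.
\end{itemize}
The result is an equally long chain of $Y+\gamma$ within the same interval of columns. By Lemma \ref{lem_profile}, $F^++\gamma'$ is a face, a contradiction.
\end{proof}

Claim \ref{claim_facets} gives (2), and with Proposition \ref{prop_insert} it gives (1). Statement (3) is inherited for $v\neq u$, because the routes involved avoid $u$. For $v=u$, choose the window so that rows $1,\ldots,k+1$ of $G^+$ include the given $j\leq k$ rows. These lie among rows $1,\ldots,k$ or among rows $2,\ldots,k+1$, so the upper copies or the lower copies of the pivots supply the required chain. This proves Theorem \ref{thm_induction}, and with it Theorem \ref{thm_main}. \qed

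\section{Pipe dreams}\label{sec_pd}

We follow the conventions of \cite{ADMNT}. A pipe dream of size $m$ tiles the boxes $(i,j)$, $i,j\geq1$, $i+j\leq m+1$. Boxes with $i+j=m+1$ hold a single elbow, and every other box holds a cross or a bump. Pipes are labeled by the rows where they enter on the West side, and reading the labels along the North side gives a permutation $w$. The set $\PD(w)$ consists of the pipe dreams for $w$ in which no two pipes cross twice. Rubey's chute move applies to a rectangle whose only non-cross tiles are its northwest, southwest and southeast corners, and it moves the southwest bump to the northeast corner.

We encode a pipe dream by its set of non-cross boxes and reverse the order of the rows. It becomes a filling of a framed graph with one inner vertex, $m$ incoming edges, and a fixed large number of outgoing edges. Rubey's moves become the chute moves of Section \ref{sec_complex}.

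\begin{proof}[Proof of Theorem \ref{thm_pd}]
By Theorem \ref{thm_network}, it suffices to show that $\PD(w)$ has a model. We use induction on the size of $w$; for size one, a network with a single edge will do. Let $w$ have size $m+1$, and put $a=w(m+1)$. Let $w^-$ be the permutation of size $m$ with the same relative order as $w(1),\ldots,w(m)$.

In a member of $\PD(w)$, pipe $a$ ends to the right of all other pipes and crosses each at most once. It is therefore the horizontal pipe at each of its crossings. So it climbs one row at a time, through $a-1$ pairs of vertically adjacent non-cross tiles in strictly increasing columns, and ends in the box $(1,m+1)$.

Remove this pipe and its last box, shift everything southeast of it up by one row, and fuse each of the $a-1$ pairs into one tile. The other pipes keep their mutual crossings, so the result lies in $\PD(w^-)$. The fused tiles form a pivot chain in the last $a-1$ rows of the reversed array. Conversely, inserting along any such pivot chain and adding the box $(1,m+1)$ creates a pipe that is horizontal at all its crossings. It crosses no pipe twice, so we obtain a member of $\PD(w)$.

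Thus $\PD(w)$ is obtained from $\PD(w^-)^+$, with $k=a-1$, by adding one fixed cell to every filling. The family $\PD(w^-)^+$ has a model by Proposition \ref{prop_insert}. The added cell is the only entry in its column, and there are no entries further right, so it lies in no rectangle that gives a chute move. To extend the model, give the node of the last row one more edge, larger than the others and leading to the terminal. This edge is the address of the added cell.
\end{proof}

\section{Sharpness}\label{sec_sharp}

\begin{corollary}
For a finite lattice $L$, the following are equivalent.
\begin{enumerate}
\item $L$ embeds in some $\GT(\lambda)$.
\item $L$ embeds in some $\Ch(G,r)$.
\item $L$ embeds in the weak order on some finite symmetric group.
\end{enumerate}
\end{corollary}

\begin{proof}
We have shown that (1) implies (2) and that (2) implies (3). The weak order embeds in a product of Cambrian lattices of type $A$ \cite[Propositions 6.7 and 6.9]{SW1}. Each factor is the Grid-Tamari order of a double ribbon \cite[Section 9]{McC}, and placing these shapes far apart gives a shape whose order is their product.
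\end{proof}

Some congruence-uniform lattices embed in no weak order, for example the lattice $\mathsf B(3,3)$ of \cite{SW1}. So Theorem \ref{thm_main} is strictly stronger than congruence-uniformity even for $\GT(\lambda)$. The corollary also shows that the lattice identities valid in all Grid-Tamari orders are exactly those valid in all weak orders. By \cite{SW2}, this set of identities is decidable, and it contains an identity that fails in some lattice.

One might hope that every connected component of the graph of chute moves, on arbitrary fillings, is a congruence-uniform lattice. This is false.

\begin{example}
In the chart
$$\begin{matrix}1&2&\bullet&\cdot\\ \bullet&3&4&\bullet\\ \cdot&\bullet&5&6\end{matrix}$$
let $ij$ denote the filling that consists of the four bullets and the cells $i,j$. The component of $12$ has exactly the moves
$$12\to23\to34\to45\to56,\qquad 12\to15\to45,\qquad 23\to26\to56.$$
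In this lattice $15\wedge26=15\wedge34=12$, while $15\wedge(26\vee34)=15$. It is not semidistributive, so it is not congruence-uniform.
\end{example}

Our framed graphs are acyclic, and we do not treat higher rank in the presence of directed cycles. In rank one, however, the embedding extends to the finite non-kissing lattices of all gentle algebras. By \cite{PPP,Pla}, these are lattices of torsion classes of representation-finite string algebras.

\begin{proposition}
The lattice of torsion classes of a representation-finite string algebra over an algebraically closed field embeds in a weak order.
\end{proposition}

\begin{proof}
Every indecomposable module is a string module \cite{BR}. Fix a string with positions $1,\ldots,n$. Let $\eps_l=-$ if its first $l$ positions give a quotient module, and $\eps_l=+$ otherwise. Send a torsion class $\Tcal$ to the set of pairs $(i,j)$ such that the module on positions $i+1,\ldots,j$ lies in $\Tcal$. This set belongs to $A_\eps$, since $\Tcal$ is closed under quotients and extensions. The map preserves meets, and the maps for all strings together are injective.

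For joins, let $M$ be a string module in $\Tcal\vee\Tcal'$. It receives a nonzero map from a string module $M'$ in $\Tcal$ or $\Tcal'$. By \cite{CB}, some substring gives both a submodule of $M$ and a quotient of $M'$, so its module lies in $\Tcal$ or $\Tcal'$. The pieces on either side of this substring are quotients of $M$. By induction on length, the string of $M$ is a concatenation of strings whose modules lie in $\Tcal$ or $\Tcal'$. Hence joins are preserved.
\end{proof}

\end{document}
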